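# On the Weyl problem in Minkowski space for singular metrics

Claude

*Autonomous unpublished manuscript*

**Abstract:** We solve the Weyl problem for flat $(2+1)$-dimensional spacetimes without regularity hypotheses. Any two metrics of non-positive curvature in the sense of Alexandrov over a closed surface of genus at least $2$ are induced on a unique pair of convex Cauchy surfaces, one future and one past, of a unique GHMC Minkowski spacetime. More generally, we determine all pairs of possibly degenerate metrics induced on the boundaries of invariant convex sets, and we show that each non-trivial pair occurs exactly once.

## 1 - Introduction

**1.1 - Equivariant isometric embeddings.** Let $S$ be a closed, oriented surface of genus at least $2$, with universal cover $\tilde S$ and fundamental group $\Gamma$. A quasi-Fuchsian representation of $\Gamma$, together with a pair of invariant convex surfaces, is expected to be determined by the intrinsic metrics of those surfaces. For smooth, strongly convex surfaces, this is now known. It is due to Labourie [20] and Schlenker [27] in hyperbolic space, to Tamburelli [30] and Prosanov, Schlenker & Smith [26] in anti-de Sitter space, and to Smith [28] in Minkowski space. Without smoothness, uniqueness is much harder, as it already is in euclidean space (see [25]). The case of hyperbolic convex cores, for example, has only just been settled by Dular & Schlenker [14].

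In Minkowski space, Fillastre & Prosanov [15] prove the analogue of Smith's theorem for flat metrics with cone angles greater than $2\pi$, and they ask for a common generalisation to CAT(0) metrics. In that generality, the only result we know of is due to Fillastre & Slutskiy [16]. They realise a single metric on a convex surface invariant under a linear group, and they leave uniqueness open. This paper answers both questions.

Let $\mathbb R^{2,1}$ carry the form $\langle x,y\rangle:=x_1y_1+x_2y_2-x_3y_3$, and let $\mathbb H^2$ be its future unit hyperboloid. A homomorphism $\rho:\Gamma\to\mathrm{SO}_0(2,1)$ is *Fuchsian* whenever it is the holonomy of a hyperbolic metric $h_\rho$ over $S$ with orientation-preserving developing map. An *affine deformation* $(\rho,\tau)$ is an action $\gamma\cdot x=\rho(\gamma)x+\tau(\gamma)$ of $\Gamma$ with $\rho$ Fuchsian.

A *$(\rho,\tau)$-convex set* is a non-empty, proper, closed, convex, invariant subset $K$ of $\mathbb R^{2,1}$ which contains the future of each of its points. We call $\rho$ its *linear holonomy*. *Past* $(\rho,\tau)$-convex sets are defined likewise, and are the images of $(\rho,-\tau)$-convex sets under $x\mapsto -x$. The boundary $\partial K$ is the graph of a $1$-Lipschitz function over $\mathbb R^2$. Its *induced pseudo-metric* $d_K$ is obtained by minimising $\int\langle\dot c,\dot c\rangle^{1/2}$ over Lipschitz paths in $\partial K$. The set $K$ is *spacelike* whenever all of its support planes are spacelike. We prove

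**Theorem 1.1.1.** *Let $d_+$ and $d_-$ be locally CAT(0) length metrics over $S$ which induce its topology. There exist an affine deformation $(\rho,\tau)$, a spacelike $(\rho,\tau)$-convex set $K_+$, a spacelike past $(\rho,\tau)$-convex set $K_-$, and equivariant isometries*
$$e_\pm:(\tilde S,d_\pm)\to(\partial K_\pm,d_{K_\pm}).$$
*The affine deformation is unique up to conjugation in $\mathrm{SO}_0(2,1)\ltimes\mathbb R^{2,1}$, and once it is fixed, $K_\pm$ and $e_\pm$ are unique.*

**Remark 1.1.1.** The proof is completed in Section 5.2. Uniqueness is new even for the metrics of [15] and [28], since competing surfaces are not assumed to be polyhedral or smooth.

**1.2 - GHMC spacetimes and degenerate metrics.** By the work [23] of Mess, each affine deformation has a maximal convex set and a maximal past convex set. The quotients of their interiors are the future and past components of a globally hyperbolic, maximal, Cauchy compact (GHMC) Minkowski spacetime. Theorem 1.1.1 thus says that $(S,d_+)$ and $(S,d_-)$ embed uniquely as convex Cauchy surfaces in the two components of a unique such spacetime.

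A general convex set may meet the boundary of the maximal one, and $d_K$ may then degenerate. Our results cover this case too. By a *$\Gamma$-space* we mean a complete CAT(0) space with an isometric action of $\Gamma$. A $\Gamma$-space is

1. *planar* whenever it is the metric completion of $(\tilde S,d)$ for some continuous, invariant pseudo-metric $d$ such that $d(x,y)$ is the infimum of the $d$-lengths of paths in $\tilde S$ from $x$ to $y$;
2. *minimal* whenever it has no non-empty, proper, closed, convex, invariant subset; and
3. a *generalised surface* whenever it is both planar and minimal.

A generalised surface is *trivial* whenever it is a point. Let $X_K$ denote the metric completion of $(\partial K,d_K)$.

**Theorem 1.2.1.** *For every Fuchsian $\rho$, the map $K\mapsto X_K$ is a bijection from the set of convex sets with linear holonomy $\rho$, up to translation, onto the set of generalised surfaces, up to equivariant isometry.*

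Let $\ell_X(\gamma):=\inf_xd(x,\gamma x)$. We say that two generalised surfaces $X_\pm$ *fill* whenever $\ell_{X_+}+\ell_{X_-}\geq c\,\ell_h$ for some $c>0$ and some hyperbolic metric $h$.

**Theorem 1.2.2.** *Let $X_+$ and $X_-$ be generalised surfaces, not both trivial. There exist an affine deformation $(\rho,\tau)$, a $(\rho,\tau)$-convex set $K_+$, a past $(\rho,\tau)$-convex set $K_-$, and equivariant isometries $X_\pm\to X_{K_\pm}$ if and only if $X_+$ and $X_-$ fill. These data are then unique in the sense of Theorem 1.1.1.*

**Remark 1.2.1.** When $X_-$ is trivial, $K_-$ is a cone, and its vertex is fixed by $\Gamma$. Theorem 1.2.2 thus yields uniqueness in the theorem of [16].

**Remark 1.2.2.** When $K$ is maximal, $X_K$ is the completion of the real tree dual to a measured lamination (see [3] and [6]). Theorem 1.2.2 therefore also extends the parametrisation of GHMC Minkowski spacetimes by filling pairs of laminations (see [5] and [9]).

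**1.3 - One-harmonic maps.** A *Codazzi field* of a smooth metric $h$ is a symmetric endomorphism field $A$ with $d^\nabla A=0$. Our analytic input is the existence theorem for one-harmonic maps, in the form given in [28].

**Theorem 1.3.1, Trapani & Valli [31].** *Let $g$ and $h$ be smooth, negatively curved metrics over $S$. There is a unique pair $(\Phi,A)$, with $\Phi$ a diffeomorphism isotopic to the identity and $A$ a positive-definite Codazzi field of $h$, such that $\Phi^*g=h(A\cdot,A\cdot)$. This pair depends smoothly on $(g,h)$.*

We define the *energy*
$$E(g,h):=\int_S\operatorname{Tr}(A)\,\mathrm{dArea}_h.\tag{1.1}$$
We will see that $E$ is monotone under Lipschitz maps, and that its second derivatives in $h$ are bounded by a multiple of $E$ which does not depend on $g$. It therefore extends to a function $E(X_K,h)$ which depends only on the intrinsic geometry of $\partial K$, and which is differentiable in $h$ at $h_\rho$. The key point is that $h$ may vary among *all* negatively curved metrics, so that this derivative determines $K$ itself.

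The resulting rigidity is quantitative. In Section 2.2, we associate to $K$ a Codazzi measure $A_K$, which determines it up to translation, and a total mean curvature $M(K)$. A map is *short* whenever it is $1$-Lipschitz.

**Theorem 1.3.2.** *There is a universal constant $C$ with the following property. If $K$ and $K'$ have the same linear holonomy, and if there is a short, equivariant map $X_K\to X_{K'}$, then $M(K')\le M(K)$ and, for every smooth, symmetric endomorphism field $B$,*
$$\Big|\int_S\operatorname{Tr}\big(B(A_K-A_{K'})\big)\Big|\le C\|B\|_{C^2}\sqrt{M(K)\big(M(K)-M(K')\big)}.$$

**Remark 1.3.1.** Theorem 1.3.2 is proven in Section 3.3, and Theorem 1.2.1 in Section 4.3. To deduce Theorem 1.2.2, we minimise a sum of two convex functions over Teichmüller space, as in [5], [15] and [28]. Uniform Hessian bounds are also carried to a non-smooth limit in [14], for a different functional.

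## 2 - Preliminaries

**2.1 - CAT(0) spaces.** Besides the basic theory of [11], we use the following properties of a complete CAT(0) space $Y$.

(a) Every Lipschitz map from a subset of the euclidean plane into $Y$ extends over the plane with the same constant [21].

(b) The barycentre of probability measures over $Y$ is short with respect to the $L^1$ Wasserstein distance [29].

(c) A short self-map of a non-empty, bounded, closed, convex subset of $Y$ has a fixed point, and fixed sets of short maps are convex [19].

(d) In the completed space of directions at any point, every closed curve of length less than $2\pi$ lies in an open ball of radius $\pi/2$ [1].

Fix a non-principal ultrafilter $\omega$. A sequence of points $o_m$ of $\Gamma$-spaces $Y_m$ has *bounded displacement* whenever $d(o_m,\gamma o_m)$ is bounded for each $\gamma$. The ultralimit of $(Y_m,o_m)$ is then a $\Gamma$-space. Note that the nearest point projection onto a closed, convex, invariant subset of a $\Gamma$-space is short and equivariant.

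For a smooth metric $g$ over $S$, let $\operatorname{Lip}(g,Y)$ be the infimum of the Lipschitz constants of equivariant maps $(\tilde S,g)\to Y$. We write $\operatorname{Lip}(g,g')$ when $Y=(\tilde S,g')$.

**Lemma 2.1.1.** *Let $(o_m)$ have bounded displacement, and let $Z$ be the ultralimit of $(Y_m,o_m)$. Then $\operatorname{Lip}(g,Y_m)$ is bounded, and $\lim_\omega\operatorname{Lip}(g,Y_m)\le\operatorname{Lip}(g,Z)$.*

**Proof:** We glue with barycentres, as in [17]. Let $\chi\geq0$ be a smooth, compactly supported function over $\tilde S$ whose translates sum to $1$. By (b), the maps sending $x$ to the barycentre of $\sum_\gamma\chi(\gamma^{-1}x)\delta_{\gamma o_m}$ are uniformly Lipschitz. This proves the first assertion.

Now let $q:(\tilde S,g)\to Z$ be equivariant and $\Lambda$-Lipschitz, and let $\epsilon>0$. Cover $S$ by finitely many small convex balls, each $(1+\epsilon)$-bilipschitz to a subset of the plane. Fix a smooth, subordinate partition of unity, and lift everything to $\tilde S$. Let $V$ be an invariant set with finitely many orbits which is $\delta$-dense in every ball. Represent $q|_V$ by equivariant maps $q_m:V\to Y_m$. For $\omega$-almost every $m$, the restriction of $q_m$ to each ball is $(\Lambda+\epsilon)$-Lipschitz, since this is a finite set of conditions modulo $\Gamma$.

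By (a), these restrictions extend to an equivariant family of $(1+\epsilon)^2(\Lambda+\epsilon)$-Lipschitz maps defined over the balls. Any two of them differ by $O(\delta)$ where both are defined. By (b), their barycentre, weighted by the partition of unity, has Lipschitz constant at most $(1+\epsilon)^2(\Lambda+\epsilon)+O(\delta)$. Let $\delta$, and then $\epsilon$, tend to zero. $\square$

**2.2 - Convex sets.** The material of this section is essentially known (see [6] and [7]), and we prove it in the form that we need. Let $K$ be a $(\rho,\tau)$-convex set, and identify $(\tilde S,h_\rho)$ with $\mathbb H^2$. The *support function* $u(\nu):=\sup_{x\in K}\langle x,\nu\rangle$ is finite over a non-zero, convex, $\rho$-invariant subcone of the closed future cone. Since the limit set of $\rho$ is the whole circle, $u$ is finite over $\mathbb H^2$. It satisfies
$$u(\rho(\gamma)\nu)=u(\nu)+\langle\tau(\gamma),\rho(\gamma)\nu\rangle.\tag{2.1}$$
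Convexity of its homogeneous extension means that the distribution
$$A_K:=\operatorname{Hess}(u)-u\operatorname{Id}$$
is non-negative. Conversely, every function with these two properties is the support function of a unique $(\rho,\tau)$-convex set.

The measure $A_K$ descends to $S$, and we set $M(K):=\int_S\operatorname{Tr}(A_K)$. The kernel of $\operatorname{Hess}-\operatorname{Id}$ consists of the linear functions. Thus $A_K$ determines $K$ up to translation, and $M(K)=0$ exactly when $K$ is the future cone of a point.

We call $K$ *regular* whenever $u$ is smooth and $A_K>0$. Then $\nu\mapsto\nabla u-u\nu$ parametrises $\partial K$ by its normal, and the induced metric $h_\rho(A_K\cdot,A_K\cdot)$ has curvature $-1/\det(A_K)$. Conversely, any Codazzi field $A$ of $h_\rho$ lifts to a closed $\mathbb R^{2,1}$-valued $1$-form. If $P$ is a primitive, then $u:=\langle P(\nu),\nu\rangle$ satisfies (2.1) for some $\tau$, and $\operatorname{Hess}(u)-u\operatorname{Id}=A$. By Theorem 1.3.1, every smooth, negatively curved metric $g$ is therefore induced on a regular set $K$ with linear holonomy $\rho$, and $M(K)=E(g,h_\rho)$.

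For sets with the same linear holonomy, we write $K_m\to K$ whenever the support functions converge locally uniformly. The cocycles then converge, and $A_{K_m}\to A_K$ weakly. By continuity of the Legendre transform, the functions whose graphs are the $\partial K_m$ also converge locally uniformly.

**Lemma 2.2.1.** *The support function of any $(\rho,\tau)$-convex set is a uniform limit of support functions of regular $(\rho,\tau)$-convex sets.*

**Proof:** We use Richberg's gluing. Let $\theta:=-\langle\cdot,e_3\rangle$, choose $R$ so that the translates of $\{\theta\le R\}$ cover $\mathbb H^2$, and let $\eta>0$. Averaging $u$ over a small neighbourhood of the identity in $\mathrm{SO}_0(2,1)$ yields a smooth function $u'$ such that $\operatorname{Hess}(u')\geq u'\operatorname{Id}$, and $|u'-u|\le\eta$ over $D:=\{\theta\le R+5\}$. The functions
$$v_\gamma:=(u'-\eta\theta)\circ\rho(\gamma)^{-1}+\langle\tau(\gamma),\cdot\rangle,$$
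each defined over $\rho(\gamma)D$, satisfy the same differential inequality. Everywhere $\max_\gamma v_\gamma\geq u-(R+1)\eta$, whilst $v_\gamma\le u-(R+4)\eta$ along the boundary of its domain.

Let $w$ be the expected value of $\max_\gamma(v_\gamma+\eta s_\gamma)$, where the $s_\gamma$ are independent, with the same smooth, even density supported in $[-1,1]$. Only those $v_\gamma$ within $2\eta$ of the maximum contribute. Hence $w$ is smooth, satisfies (2.1), and lies within $(R+2)\eta$ of $u$. As a function of the $v_\gamma$, it is convex, with partial derivatives $p_\gamma\geq0$ summing to $1$. Thus
$$\operatorname{Hess}(w)\geq\sum_\gamma p_\gamma v_\gamma\operatorname{Id}\geq(w-3\eta)\operatorname{Id},$$
and $w-4\eta$ is the support function of a regular set. $\square$

**Lemma 2.2.2.** *Let $(K_m)$ be regular sets with linear holonomy $\rho$, translated so that $0\in\partial K_m$ with normal $e_3$. If $M(K_m)$ is bounded, then $(K_m)$ subconverges.*

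**Proof:** The functions $\bar u_m(z):=u_m(z,1)$ are convex and non-negative over the unit disk, and they vanish at $0$. Their euclidean Hessians are the bilinear forms of the $A_{K_m}$, multiplied by a fixed smooth function. For $r<1$, the quantity
$$\int_{|z|=r}\bar u_m\le r\int_{|z|=r}\partial_r\bar u_m=r\int_{|z|<r}\Delta\bar u_m$$
is therefore bounded. These convex functions are thus locally uniformly bounded, and they subconverge. The limit satisfies (2.1) for some $\tau$. $\square$

Define the *normal bundle*
$$N_K:=\{(x,\nu)\in K\times\mathbb H^2\ |\ \langle x,\nu\rangle=u(\nu)\}.$$
Subgradients of $u$ are locally bounded, so $N_K\to\mathbb H^2$ is proper. Hence $\Gamma$ acts freely, properly and cocompactly over $N_K$. For $s>0$, let $K^s$ be the convex set with support function $u-s$.

**Lemma 2.2.3.** *Every interior point $y$ of $K$ is uniquely of the form $x+\sigma\nu$, with $(x,\nu)\in N_K$ and $\sigma>0$. Here $x$, $\sigma$ and $\nu$ are locally Lipschitz in $y$ and, for all $\mu\in\mathbb H^2$,*
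$$u(\mu)-\langle y,\mu\rangle\geq\sigma\cosh d(\mu,\nu).\tag{2.2}$$
*Moreover, $\partial K^s=\{\sigma=s\}$ is a complete, spacelike $C^1$ surface. In particular, $N_K$ is equivariantly homeomorphic to $\tilde S$.*

**Proof:** The left-hand side of (2.2) is positive and proper over $\mathbb H^2$, so it attains a minimum $\sigma>0$ at some $\nu$. Its homogeneous extension is convex, and touches $\sigma|\langle\mu,\mu\rangle|^{1/2}$ from above at $\nu$. It therefore has $-\sigma\langle\nu,\cdot\rangle$ as a subgradient. This is (2.2), and it means that $(y-\sigma\nu,\nu)\in N_K$. Conversely, any such decomposition satisfies (2.2), with equality at $\nu$, and uniqueness follows.

The function $\sigma$ is concave. Applying (2.2) at two points gives
$$\langle y-y',\nu-\nu'\rangle\geq(\sigma+\sigma')(\cosh d(\nu,\nu')-1).$$
The Lipschitz properties follow.

The set $\{\sigma=s\}$ is open in $\partial K^s$. At each of its points, the hyperboloid $x+s\mathbb H^2$ touches it from inside $K^s$, so it is $C^1$ and spacelike. It is complete by cocompactness. Its projection to $\mathbb R^2$ does not decrease lengths, and is thus a covering, so that $\{\sigma=s\}$ is all of $\partial K^s$. $\square$

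**2.3 - The induced metric.** We begin with a variant of the contraction property used in [2] and [3].

**Lemma 2.3.1.** *Let $K$ and $K'$ be $(\rho,\tau)$-convex sets whose support functions satisfy $0<a\le u-u'\le b$. If $\partial K'$ is spacelike and $C^1$, then the map $y\mapsto x$ of Lemma 2.2.3 is equivariant and $(b/a)$-Lipschitz from $(\partial K',d_{K'})$ to $(\partial K,d_K)$.*

**Proof:** Since $K'\subseteq K^a$, we have $\sigma\geq a$ over $\partial K'$. If $\mu$ is the normal of $\partial K'$ at $y$, then (2.2) gives $\cosh d(\mu,\nu)\le b/a$. Along any Lipschitz path, the definition of $N_K$ yields $\langle\dot x,\nu\rangle=0$ and $\langle\dot x,\dot\nu\rangle\geq0$ almost everywhere. The orthogonal projection of $\dot y$ onto $\nu^\perp$ is thus $\dot x+\sigma\dot\nu$, which is no shorter than $\dot x$. Finally, this projection has norm $\cosh d(\mu,\nu)$ over $\mu^\perp$. $\square$

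For $\nu\in\mathbb H^2$, let $|v|_\nu^2:=\langle v,v\rangle+2\langle v,\nu\rangle^2$. This defines a euclidean norm.

**Lemma 2.3.2.** *Let $(x,\nu),(y,\mu)\in N_K$, and let $r:=d(\nu,\mu)$. Then*
$$|x-y|_\nu\le e^rd_K(x,y),\tag{2.3}$$
$$d_K(x,y)\le d_{K^s}(x+s\nu,y+s\mu)\le d_K(x,y)+s\sinh r.\tag{2.4}$$
*If $(K_m)$ are regular sets converging to $K$, then every point of $N_K$ is a limit of points of $N_{K_m}$. Whenever $(x_m,\nu_m)\in N_{K_m}$ and $(y_m,\mu_m)\in N_{K_m}$ converge to $(x,\nu)$ and $(y,\mu)$,*
$$d_{K_m}(x_m,y_m)\to d_K(x,y).\tag{2.5}$$

**Proof:** The first inequality of (2.4) follows from Lemma 2.3.1.

Suppose first that $K$ is regular. We use Liberman's observation that height functions are convex along geodesics. Let $c$ be the unit speed geodesic from $x$ to $y$, and let $n$ be the normal along it. Then $\ddot c=kn$, where $k=\langle\dot n,\dot c\rangle>0$. The function $\zeta:=-\langle\dot c,\nu\rangle$ satisfies $\dot\zeta\geq k$. It vanishes at $x$, and it is at most $\sinh r$ at $y$. Hence $|\dot c|_\nu^2\le\cosh2r$, which gives (2.3), and $\int k\le\sinh r$.

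The path $c+sn$ has length $d_K(x,y)+s\int k+O(s^2)$. Applying this to each $K^s$, we see that the middle term of (2.4) has upper right derivative in $s$ at most $\sinh r$. This proves (2.4) for regular sets.

Now let $K$ be arbitrary, with $K_m\to K$ regular. By convexity, the graphs $\partial K_m^s$ converge to $\partial K^s$ in the $C^1_{\rm loc}$ sense. This shows that every point of $N_K$ is a limit as claimed. Since $\partial K^s$ is complete, the induced distances also converge, so that
$$d_K(x,y)\le d_{K^s}(x+s\nu,y+s\mu)\le\liminf d_{K_m}(x_m,y_m)+s\sinh r.\tag{2.6}$$

For the reverse bound, let $\partial K_m$ and $\partial K$ be the graphs of $f_m$ and $f$, and let $z$ be a Lipschitz path in $\mathbb R^2$. Wherever $z$ and $f\circ z$ are differentiable, every subgradient $p$ of $f$ at $z(t)$ satisfies $p\cdot\dot z=(f\circ z)'$. Limit points of $\nabla f_m(z(t))$ are such subgradients. By dominated convergence, the lengths of the lifts of $z$ to $\partial K_m$ converge to the length of its lift to $\partial K$. Induced distances are bounded by horizontal ones, so $\limsup d_{K_m}(x_m,y_m)\le d_K(x,y)$.

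Together with (2.6), this proves (2.5). By Lemma 2.2.1, it also proves (2.3) and (2.4) in general. $\square$

**Lemma 2.3.3.** *$X_K$ is a generalised surface. If $(K_m)$ are regular sets converging to $K$, then $X_K$ embeds isometrically and equivariantly in the ultralimit of $(\partial K_m)$, based at any sequence $(o_m)$ which converges together with its normals.*

**Proof:** We first show that $N_K$ has dense image in $X_K$. Let $\partial K$ be the graph of the proper function $f$. Given $z_0\in\mathbb R^2$, let $z$ minimise $f(z)+(1-\epsilon)|z-z_0|$. Then $f$ has a subgradient of norm less than $1$ at $z$, so the point above $z$ lies in the image of $N_K$. Moreover,
$$(1-\epsilon)|z-z_0|\le f(z_0)-f(z)\le f(z_0)-\min f.$$
By Jensen's inequality, the lift of the segment $[z_0,z]$ has length at most $\sqrt{2\epsilon}\,|z-z_0|$, which tends to zero with $\epsilon$.

By (2.4), the pull-back of $d_K$ to $N_K\cong\tilde S$ is the decreasing limit of the length metrics $d_{K^s}$. It is therefore a continuous length pseudo-metric. By (2.5), $X_K$ embeds in the ultralimit. A complete length space isometrically embedded in a CAT(0) space is convex, so $X_K$ is a planar $\Gamma$-space.

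It remains to prove minimality. Let $\psi$ be the distance to a non-empty, closed, convex, invariant subset, and suppose that $\psi\not\equiv0$. This convex, invariant function attains its maximum at a point $z$ of the image of $N_K$. Choose another point $x$ of this image with $\psi(x)<\psi(z)$. The normals at $z$ form a closed, convex subset $\Omega$ of $\mathbb H^2$.

Suppose that $\Omega$ is compact, and enclose it in the interior of a disk $D$. Approximate $K$ by regular sets. In each of them, extend the geodesic from $x_m$ through $z_m$ until the normal reaches $\partial D$. In the limit, we obtain $(w,\mu)\in N_K$ with $\mu\in\partial D$ and $d_K(x,w)=d_K(x,z)+d_K(z,w)$. Since $w\neq z$, (2.3) gives $d_K(z,w)>0$. Convexity then yields $\psi(w)>\psi(z)$, which is absurd.

Suppose that $\Omega$ is non-compact, so that it contains a ray. Translate points far along this ray into a compact subset of $N_K$, and take a limit. We obtain another maximum of $\psi$, again denoted by $z$, whose normals include a complete geodesic $L=e^\perp\cap\mathbb H^2$. The plane $z+e^\perp$ then meets $\partial K$ in two null rays issuing from $z$. All of their points are at zero distance from $z$.

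Let $(w,\mu)\in N_K$, and write $\mu=\cosh(t)\mu_0+\sinh(t)e$ with $\mu_0\in L$. Then
$$0\le\langle w-z,\mu\rangle\le\sinh(t)\langle w-z,e\rangle.$$
Thus, if two points have normals on opposite sides of $L$, every path in $\partial K$ between them meets $z+e^\perp$. It follows that $z$ lies on the geodesic joining two points of the orbit of $x$. Hence $\psi(z)\le\psi(x)$, which is again absurd. $\square$

## 3 - Perturbation theory

**3.1 - The energy.** In this chapter, $g$, $g'$, $h$ and $h'$ denote smooth, negatively curved metrics. Given $g$ and $h$, we use Theorem 1.3.1 to arrange that $g=h(A\cdot,A\cdot)$. Since $A^{-1}$ is a Codazzi field of $g$, we have $E(g,h)=E(h,g)$. Let
$$T:=\operatorname{Tr}(A)\operatorname{Id}-A=\det(A)A^{-1}.$$
This field is positive-definite and has the same trace as $A$. By the Codazzi equation, it is divergence-free. Thus, for every Lipschitz vector field $V$,
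$$\int_S\operatorname{Tr}\big((\nabla V)T\big)\,\mathrm{dArea}_h=0.\tag{3.1}$$

Let $\|\cdot\|_1$ denote the sum of the singular values. The following lemma extends the variational characterisation of [31] from diffeomorphisms to all Lipschitz maps. Norms of this type are also used in [13].

**Lemma 3.1.1.** *$E(g,h)$ is the minimum of $\int_S\|Df\|_1\,\mathrm{dArea}_g$ over all Lipschitz maps $f:(S,g)\to(S,h)$ homotopic to the identity. Consequently,*
$$E(g,h')\le\operatorname{Lip}(h,h')E(g,h)\quad\text{and}\quad E(g',h)\le\operatorname{Lip}(g,g')E(g,h).\tag{3.2}$$

**Proof:** With all norms taken with respect to $h$, the integral is $\int\|Df\,T\|_1\,\mathrm{dArea}_h$. It equals $E(g,h)$ when $f$ is the identity.

In general, lift $f$ equivariantly, and let $V(x):=\exp_x^{-1}(f(x))$. Then $\nabla V=P\,Df-H$, where $P$ is the derivative of $\exp_x^{-1}$ at $f(x)$, and $H$ is the Hessian at $x$ of half the squared distance to $f(x)$. Since the curvature is negative, $\|P\|\le1$ and $H\geq\operatorname{Id}$. By (3.1),
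$$\int\operatorname{Tr}(T)\le\int\operatorname{Tr}(HT)=\int\operatorname{Tr}(P\,Df\,T)\le\int\|Df\,T\|_1.$$
The first inequality of (3.2) follows by composition, and the second by symmetry. $\square$

**3.2 - The derivatives of the energy.** Let $h_t=h(B_t\cdot,B_t\cdot)$ be a smooth family of negatively curved metrics, with $B_t$ symmetric and $B_0=\operatorname{Id}$. Dots denote derivatives at $t=0$. Let $\kappa$ and $J$ be the curvature and the complex structure of $h$. Define the vector field $\xi$ by $d^\nabla\dot B=\xi\,\mathrm{dArea}_h$.

**Lemma 3.2.1.** *The function $E_t:=E(g,h_t)$ satisfies $\dot E=\int\operatorname{Tr}(\dot BT)\,\mathrm{dArea}_h$ and*
$$-\int\frac{\langle T\xi,\xi\rangle}{|\kappa|}\,\mathrm{dArea}_h\le\ddot E-\int\operatorname{Tr}(\ddot BT)\,\mathrm{dArea}_h\le\int\frac{\operatorname{Tr}(J\dot BT)^2}{\operatorname{Tr}(T)}\,\mathrm{dArea}_h.\tag{3.3}$$

**Proof:** Using the identity as a competitor in Lemma 3.1.1, we obtain
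$$E_t\le\int\|B_tT\|_1=\int\sqrt{\operatorname{Tr}(B_tT)^2+\operatorname{Tr}(JB_tT)^2},$$
with equality at $t=0$. This gives $\dot E$ and the upper bound.

For the lower bound, let $f_t:(S,g)\to(S,h_t)$ be the minimising diffeomorphisms given by Theorem 1.3.1. They vary smoothly, and $f_0$ is the identity. Let $\Pi_t$ denote $h$-parallel transport along $t\mapsto f_t(x)$, and set $Q_t:=\Pi_t^{-1}(B_t\circ f_t)Df_t$. Then
$$E_t=\int\|Q_tT\|_1\geq\int\operatorname{Tr}(Q_tT),$$
with equality at $t=0$. Hence $\ddot E\geq\int\operatorname{Tr}(\ddot QT)$.

Let $W$ and $W'$ be the velocity and the covariant acceleration of $f_t$ at $t=0$. The first two covariant derivatives of $Df_t$ at $t=0$ are $\nabla W$ and $\nabla W'+|\kappa|\langle JW,\cdot\rangle JW$. Those of $B_t\circ f_t$ are $\dot B$ and $\ddot B+2\nabla_W\dot B$. Furthermore, for every vector $v$,
$$(\nabla_W\dot B)v+\dot B\nabla_vW=\nabla_v(\dot BW)+\langle JW,v\rangle\xi.$$
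It follows that
$$\ddot Q=\ddot B+\nabla(W'+2\dot BW)+\langle JW,\cdot\rangle(2\xi+|\kappa|JW).$$
By (3.1), the second term contributes nothing. The third contributes $\langle TJW,2\xi+|\kappa|JW\rangle$, which is at least $-\langle T\xi,\xi\rangle/|\kappa|$. $\square$

Since $T>0$, each integrand in Lemma 3.2.1 is bounded by a multiple of $\operatorname{Tr}(T)$. We apply the lemma at every time. For $|t|\le t_0$, the first two derivatives of $E_t$ are thus bounded by a multiple of $E_t$, so that
$$\Big|E(g,h_t)-E(g,h)-t\int\operatorname{Tr}(\dot BT)\,\mathrm{dArea}_h\Big|\le Ct^2E(g,h).\tag{3.4}$$
Here $t_0$ and $C$ depend on the family $(h_t)$, *but not on $g$*. If $h$ is hyperbolic and $B_t=\operatorname{Id}+tB$ with $\|B\|_{C^2}\le1$, then they may be taken to be universal.

**3.3 - Rigidity.** For any $\Gamma$-space $Y$, define
$$E(Y,h):=\inf_g\operatorname{Lip}(g,Y)E(g,h).\tag{3.5}$$
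If there is a short, equivariant map $Y\to Y'$, then clearly $E(Y',h)\le E(Y,h)$.

**Lemma 3.3.1.** *For every $(\rho,\tau)$-convex set $K$, there are regular $(\rho,\tau)$-convex sets $K_m\to K$ whose induced metrics $g_m$ satisfy $E(g_m,h)\to E(X_K,h)$ for every negatively curved $h$.*

**Proof:** By Lemma 2.2.1, we may choose $K_m$ so that $1/m\le u-u_m\le1/m+1/m^2$. By Lemma 2.3.1, $\operatorname{Lip}(g_m,X_K)\le1+1/m$. Hence $E(X_K,h)\le\liminf E(g_m,h)$.

Conversely, fix $g$. Lemmas 2.1.1 and 2.3.3, applied to arbitrary subsequences, give $\limsup\operatorname{Lip}(g,g_m)\le\operatorname{Lip}(g,X_K)$. By (3.2),
$$\limsup E(g_m,h)\le\operatorname{Lip}(g,X_K)E(g,h).$$
Now take the infimum over $g$. $\square$

Set $T_K:=\operatorname{Tr}(A_K)\operatorname{Id}-A_K$. When $h_0=h_\rho$, we may now pass to the limit in (3.4), to obtain
$$\Big|E(X_K,h_t)-M(K)-t\int_S\operatorname{Tr}(\dot BT_K)\Big|\le Ct^2M(K).\tag{3.6}$$
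In particular, $E(X_K,h_\rho)=M(K)$.

**Proof of Theorem 1.3.2:** We have $E(X_{K'},\cdot)\le E(X_K,\cdot)$. Evaluating at $h_\rho$ shows that $M':=M(K')\le M:=M(K)$. We may suppose that $M>0$ and $\|B\|_{C^2}\le1$. Take $B_t=\operatorname{Id}-tJBJ$, so that $\operatorname{Tr}(\dot BT_K)=\operatorname{Tr}(BA_K)$. By (3.6), for $|t|\le t_0$,
$$t\int_S\operatorname{Tr}\big(B(A_{K'}-A_K)\big)\le M-M'+2Ct^2M.$$
If $M'<M$, take $t=\pm t_0\sqrt{(M-M')/M}$. If $M'=M$, divide by $|t|$ and let $t$ tend to zero from either side. $\square$

## 4 - Compactness

**4.1 - Controlling base points.** Generalised surfaces need not be locally compact. Planarity supplies the compactness that we need.

**Lemma 4.1.1.** *Let $(Y_m)$ be planar $\Gamma$-spaces, and let $(o_m)$ and $(z_m)$ have bounded displacement. Suppose that the ultralimit $Z$ of $(Y_m,o_m)$ contains an equivariant isometric copy of a non-trivial generalised surface $X$. Then $\lim_\omega d(o_m,z_m)<\infty$.*

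**Proof:** We first claim that a Lipschitz, convex function $b$ over $X$ is bounded below whenever it is invariant under a non-trivial normal subgroup $\Gamma'$. Identify $\tilde S$ with $\mathbb H^2$, and let $L$ be the axis of a non-trivial element of $\Gamma'$. By periodicity, $b\geq b_0$ over $L$ for some $b_0$. For any $x\in\tilde S$, the orbit $\Gamma'x$ has points on both sides of $L$. Almost minimising paths between two such points meet $L$. In $X$, these paths lie arbitrarily close to the geodesic with the same endpoints, along which $b\le b(x)$. Thus $b(x)\geq b_0$, as claimed.

It follows that $X$ contains a topological tripod. Otherwise, being CAT(0), it would be an interval, and therefore, being minimal and non-trivial, a line. The action would then have non-trivial kernel, and the coordinate function would contradict the claim.

Now suppose that $\lim_\omega d(o_m,z_m)=\infty$. The segments $[o_m,z_m]$ converge to a ray in $Z$. By convexity of displacement, the endpoint of this ray is fixed by $\Gamma$. Its Busemann function $b$ therefore satisfies $b\circ\gamma=b+\chi(\gamma)$ for some homomorphism $\chi:\Gamma\to\mathbb R$. By the claim, $b$ is bounded below over $X$, so $\chi=0$. By minimality, $b$ is constant over $X$.

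For $x\in X$, let $c_x$ be the ray from $x$ to this endpoint. The continuous map $(x,t)\mapsto c_x(t)$ is injective. Indeed, if $c_x(t)=c_y(t')=w$, then $t=t'$. If $x\neq y$, the midpoint $m$ of $[x,y]$ would satisfy $d(m,w)<t=b(m)-b(w)$, which is impossible. Thus $Z$ contains the product of a tripod with an interval, and hence an embedded copy of the complete bipartite graph $K_{3,3}$.

Choose $\epsilon$ so that disjoint edges of this graph are more than $5\epsilon$ apart, and cut the edges into arcs of diameter less than $\epsilon$. For $\omega$-almost every $m$, the endpoints of these arcs are represented by points of $\tilde S$ having almost the same mutual distances in $Y_m$. Join consecutive points by paths in $\tilde S$ of length less than $\epsilon$. This yields a continuous map of $K_{3,3}$ into the plane under which disjoint edges have disjoint images. By van Kampen's theorem [18], no such map exists. $\square$

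**Corollary 4.1.2.** *The only short, equivariant map from a generalised surface to itself is the identity.*

**Proof:** Let $\gamma_1,\dots,\gamma_k$ generate $\Gamma$. By Lemma 4.1.1, applied to a constant sequence of spaces, the closed, convex set $\{x\ |\ d(x,\gamma_ix)\le R\ \forall i\}$ is bounded. It is non-empty for large $R$, and the map preserves it. By (c), the fixed set of the map is non-empty and convex. It is also closed and invariant, and we conclude by minimality. $\square$

**4.2 - Smooth approximation.** Throughout this section, $X$ is the planar $\Gamma$-space defined by a pseudo-metric $d$, $F$ is a finite subset of $\tilde S$, and $\epsilon>0$.

**Lemma 4.2.1.** *There is a simplicial, topological triangulation of $S$ in whose lift any two points $x,y\in F$ are joined by an edge path of $d$-length less than $d(x,y)+\epsilon$.*

**Proof:** Every finite topological graph in $S$ lies in the $1$-skeleton of such a triangulation. By induction, it suffices to prove the following. Let $G\subset S$ be a finite graph of finite length, let $c$ be a path of finite length in $\tilde S$, and let $\delta>0$. Then $G$ lies in a finite graph of finite length whose lift contains a path with the same endpoints as $c$, and which is longer than $c$ by at most $\delta$.

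Upon subdividing $c$ and erasing loops, we may suppose that it projects injectively to $S$. Define the *excess* of an arc to be its length minus the distance between its endpoints. Excess does not increase on passing to a subarc. Only finitely many edges of the lift of $G$ meet $c$. Cut them into arcs $e_1,\dots,e_k$ of total excess less than $\delta$.

Now follow $c$ until it meets an arc $e_i$ not yet used. Follow $e_i$ to the last point of $c$ lying on it, and repeat. Each $e_i$ is used at most once, and increases the length by at most its excess. The finitely many pieces of $c$ which are retained meet the lift of $G$ only at their endpoints. Adding their projections to $G$ yields the desired graph. $\square$

The idea of tightening a graph and then filling in its faces is taken from Petrunin & Stadler [24]. We add a small hyperbolic factor to keep the faces non-degenerate.

**Lemma 4.2.2.** *There exist a smooth, negatively curved metric $g$ over $S$ and an equivariant homeomorphism $p$ of $\tilde S$ such that $\operatorname{Lip}(g,X)\le1$ and, for all $x,y\in F$,*
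$$d_g(p(x),p(y))<d(x,y)+\epsilon.\tag{4.1}$$

**Proof:** Take the triangulation of Lemma 4.2.1, and identify $\tilde S$ with $\mathbb H^2$. Consider equivariant maps from the vertex set into $X\times\eta\mathbb H^2$, where $\eta\mathbb H^2$ is $\mathbb H^2$ with distances multiplied by $\eta$. For such a map, let $l_e$ be the distance between the images of the endpoints of the edge $e$. Let $a_e>0$ be its value for the map $v\mapsto(v,v)$. For small $\eta$, the sum of the $a_e$ along each chosen edge path is still less than $d(x,y)+\epsilon$.

For large $P$, consider the functional $\sum_e\exp(Pl_e^2/a_e^2)$, where the sum is taken over the $k$ edges of $S$. Along a minimising sequence, each vertex has bounded displacement, so its $\mathbb H^2$ component remains bounded. Taking an ultralimit, we obtain a minimiser with values in $X'\times\eta\mathbb H^2$. Here $X'$ is an ultralimit of $X$ with moving base point. Comparison with the initial map gives $l_e^2\le(1+\log(k)/P)a_e^2$. For large $P$, the sum of the $l_e$ along each chosen path is thus also less than $d(x,y)+\epsilon$.

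The $\mathbb H^2$ component of the minimiser is critical for a sum of squared edge lengths with positive weights. By Colin de Verdière's theorem ([12]; see also Theorem 1.6 of [22]), every such critical point defines an embedded geodesic triangulation. Its edge lengths satisfy strict triangle inequalities, and therefore so do the $l_e$. Gluing euclidean triangles with these side lengths yields a flat cone metric $g_0$ over $S$.

Every cone angle of $g_0$ is at least $2\pi$. Otherwise, by angle comparison, the directions from the image of some vertex to the images of its neighbours would span a closed curve of length less than $2\pi$. By (d) and the first variation formula, we could move the orbit of this vertex so as to shorten all adjacent edges. This contradicts minimality.

By (a), the vertex map extends to a short map over each triangle. These extensions send edges isometrically to geodesics, so they fit together. Projecting onto the first factor, we obtain a short, equivariant map $(\tilde S,g_0)\to X'$.

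Write $g_0=e^{2\varphi}h$, with $h$ hyperbolic. Then $\varphi$ tends to $-\infty$ at the points of angle greater than $2\pi$, and $\Delta\varphi=-1$ elsewhere. Let $\beta$ be a smooth, convex function which is constant near $-\infty$ and satisfies $0\le\beta'<1$. We may choose it so that, for $t\le\max\varphi$, $\beta(t)\geq t$ and $e^{\beta(t)}$ is uniformly as close to $e^t$ as we wish. The metric $g:=e^{2\beta(\varphi)}h$ is smooth. It is negatively curved, since $\Delta\beta(\varphi)\geq-\beta'(\varphi)>-1$. It satisfies (4.1), where $p$ is the homeomorphism identifying the new smooth structure with the given one.

Finally, $g\geq g_0$, so Lemma 2.1.1 gives $\operatorname{Lip}(g,X)\le\operatorname{Lip}(g,X')\le1$. $\square$

**4.3 - Proof of Theorem 1.2.1.** By Lemma 2.3.3, the map is well defined. If $X_K$ and $X_{K'}$ are equivariantly isometric, then Theorem 1.3.2, applied in both directions, gives $M(K)=M(K')$ and then $A_K=A_{K'}$. This proves injectivity.

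The trivial surface is realised by a cone, so let $X$ be a non-trivial generalised surface. Apply Lemma 4.2.2 to finite sets exhausting a countable, dense, invariant subset $D$ of $\tilde S$. We obtain metrics $g_m$, equivariant maps $p_m$ such that
$$\limsup d_{g_m}(p_m(x),p_m(y))\le d(x,y)\qquad\text{for all }x,y\in D,$$
and equivariant, $(1+1/m)$-Lipschitz maps $q_m:(\tilde S,g_m)\to X$.

For $x\in D$, the sequence $(p_m(x))$ has bounded displacement. By Lemma 2.1.1 and (3.2), $E(g_m,h_\rho)\le\operatorname{Lip}(h_\rho,g_m)E(h_\rho,h_\rho)$ is bounded. Identify $(\tilde S,g_m)$ with the boundary of a regular set $K_m$ with linear holonomy $\rho$. By Lemma 2.2.2, we may suppose that $0\in\partial K_m$ with normal $e_3$, and that $K_m\to K$. By Lemma 2.3.3, the ultralimit $Z$ of $(\partial K_m,0)$ contains $X_K$.

The sequence $(q_m(0))$ has bounded displacement in $X$. By Lemma 4.1.1, it is $\omega$-bounded, so the $q_m$ converge to a short, equivariant map from $Z$ into the ultrapower of $X$. Restricting to $X_K$ and projecting onto $X$, we obtain a short, equivariant map $q:X_K\to X$. Since $X$ has no fixed point, $X_K$ is non-trivial.

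Lemma 4.1.1 now shows that $(p_m(x))$ defines a point of $Z$ for each $x\in D$. This yields a short, equivariant map $X\to Z$. Projecting onto $X_K$, we obtain a short, equivariant map $p:X\to X_K$. By Corollary 4.1.2, $p$ and $q$ are inverse to one another, and they are therefore isometries. $\square$

## 5 - The Weyl problem

**5.1 - Convexity and properness.** We now restrict $E(X,\cdot)$ to the Teichmüller space of $S$. By (3.2), it is continuous. We identify tangent vectors at $h$ with trace-free Codazzi fields of $h$.

**Lemma 5.1.1.** *If $X$ is a non-trivial generalised surface, then $E(X,\cdot)$ is strictly convex along Weil–Petersson geodesics.*

**Proof:** Let $B\neq0$ be a tangent vector at $h$, and let $\phi$ solve $(2-\Delta)\phi=-\det(B)$. The right-hand side is non-negative and not identically zero, so $\phi>0$. By Lemma 5.1.1 of [28], which rests on [32], the geodesic in the direction $B$ agrees up to order two with a family of hyperbolic metrics $h(B_t\cdot,B_t\cdot)$ such that $\dot B=B$ and $\ddot B=2\phi\operatorname{Id}$. Here $\xi=0$, so (3.3) yields $\ddot E\geq2\min(\phi)E$. For smooth $g$, this recovers the convexity shown in [8] and [28].

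Along any compact geodesic segment, we thus have $E(g,\cdot)''\geq cE(g,\cdot)$, with $c>0$ independent of $g$. By Theorem 1.2.1 and Lemma 3.3.1, $E(X,\cdot)$ is a pointwise limit of such functions. By (3.2), the convergence is locally uniform. Finally, $E(X,\cdot)$ is positive since, by Theorem 1.2.1 and (3.6), each of its values is $M(K)$ for some $K$ which is not a cone. The result follows. $\square$

**Lemma 5.1.2.** *If $X_+$ and $X_-$ fill, then $E(X_+,\cdot)+E(X_-,\cdot)$ is proper.*

**Proof:** Suppose that $\ell_{X_+}+\ell_{X_-}\geq c\,\ell_{h_0}$. Given a hyperbolic metric $h$, choose closed $h$-geodesics $\gamma_k$ which equidistribute in its unit tangent bundle. If $g=h(A\cdot,A\cdot)$, then
$$\ell_{X_\pm}(\gamma_k)\le\operatorname{Lip}(g,X_\pm)\int_{\gamma_k}\operatorname{Tr}(A).$$
Divide by $\ell_h(\gamma_k)$, let $k$ tend to infinity, and take the infimum over $g$ for each sign. This yields
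$$E(X_+,h)+E(X_-,h)\geq2\pi|\chi(S)|\,c\,\lim_k\frac{\ell_{h_0}(\gamma_k)}{\ell_h(\gamma_k)}.$$
Up to a topological constant, this limit is the intersection number of the Liouville currents of $h$ and $h_0$. It is a proper function of $h$ by Bonahon [4]. Indeed, $h\mapsto$ (Liouville current of $h$) is a proper embedding, and the currents having bounded intersection with that of $h_0$ form a compact set. $\square$

**Lemma 5.1.3.** *Let $K_+$ be a $(\rho,\tau)$-convex set, and let $K_-$ be a past $(\rho,\tau)$-convex set. If they are not both cones, then $X_{K_+}$ and $X_{K_-}$ fill.*

**Proof:** Let $\gamma\neq1$, and let $L=e^\perp\cap\mathbb H^2$ be the axis of $\rho(\gamma)$. Choose the origin so that $\tau(\gamma)$ is parallel to $e$. The support function $u$ of any $(\rho,\tau)$-convex set $K$ is then periodic along $L$. We claim that
$$\ell_{X_K}(\gamma)\geq-\int_{L/\gamma}u.\tag{5.1}$$
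By Lemma 2.2.1 and (2.5), we may suppose that $K$ is regular.

Let $c(t)$ and $\nu(s)$ be unit speed parametrisations of the axis of $\gamma$ in $\partial K$ and of $L$. The function $t\mapsto\langle c(t),\nu(s)\rangle$ has negative second derivative and tends to $-\infty$ at both ends. It thus attains its maximum $w(s)\le u(\nu(s))$ at a unique point $t(s)$, which is smooth in $s$. Over one period, $w$ returns to its initial value, and $t$ changes by $\pm\ell_{X_K}(\gamma)$.

Differentiating $\langle\dot c(t(s)),\nu(s)\rangle=0$ shows that $t'$ vanishes only where $\dot c$ is orthogonal to all of $L$. This would make $t$ constant, so $t$ is strictly monotone. Since $\dot c$ and $\nu'$ are unit vectors of $\nu^\perp$,
$$w''-w=t'\langle\dot c,\nu'\rangle\le|t'|.$$
Integrating over one period proves (5.1).

Now let $u_\pm$ be the support function of $\pm K_\pm$. The sum $u_++u_-$ is $\Gamma$-invariant and independent of the choice of origin. Moreover, $(\Delta-2)(u_++u_-)$ is a non-negative, non-zero measure. The Green's function of $2-\Delta$ over $S$ is bounded below by a positive constant, so $u_++u_-\le-c$ for some $c>0$. Applying (5.1) to $K_+$ and to $-K_-$ yields $\ell_{X_{K_+}}+\ell_{X_{K_-}}\geq c\,\ell_{h_\rho}$. $\square$

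**5.2 - Proofs of Theorems 1.2.2 and 1.1.1.**

**Proof of Theorem 1.2.2:** Necessity is Lemma 5.1.3, so suppose that $X_+$ and $X_-$ fill. By Lemmas 5.1.1 and 5.1.2, the function
$$\mathcal F:=E(X_+,\cdot)+E(X_-,\cdot)$$
is continuous, proper and strictly convex. Any two points of Teichmüller space are joined by a Weil–Petersson geodesic [33]. Hence $\mathcal F$ has a unique minimum.

For any Fuchsian $\rho$, Theorem 1.2.1 provides a $(\rho,\tau_1)$-convex set $K_1$ realising $X_+$ and a $(\rho,\tau_2)$-convex set $K_2$ realising $X_-$. Each is unique up to translation. There is a solution with linear holonomy $\rho$ exactly when $\tau_1+\tau_2$ is a coboundary, and it is then given by $K_+=K_1$ and a translate $K_-$ of $-K_2$. On the other hand, by (3.6), the derivative of $\mathcal F$ at $h_\rho$ in the direction $B$ is
$$-\int_S\operatorname{Tr}\big(B(A_{K_1}+A_{K_2})\big).\tag{5.2}$$

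As in Section 2.2, every trace-free Codazzi field $B$ determines a class $[\tau_B]\in H^1(\Gamma,\mathbb R^{2,1})$. Such fields are divergence-free. They are therefore $L^2$-orthogonal to $\operatorname{Hess}(f)-f\operatorname{Id}$ for every continuous function $f$ over $S$. It follows that $B\mapsto[\tau_B]$ is injective. Both spaces have dimension $3|\chi(S)|$, so it is bijective (c.f. [10]). Consequently,
$$A_{K_1}+A_{K_2}=B_0+\operatorname{Hess}(f)-f\operatorname{Id},$$
where $[\tau_{B_0}]=[\tau_1+\tau_2]$ and $f$ is a continuous function over $S$. Thus (5.2) vanishes for all $B$ exactly when $\tau_1+\tau_2$ is a coboundary. By convexity, there is a solution with linear holonomy $\rho$ exactly when $h_\rho$ is the minimum of $\mathcal F$.

This proves existence, and it determines $\rho$ up to conjugation. It then determines $K_+$ up to translation, and hence $\tau$ up to a coboundary. Given $(\rho,\tau)$, each $K_\pm$ is determined up to translation by a vector fixed by $\rho$, and any such vector is zero. Finally, the isometries are unique by Corollary 4.1.2. $\square$

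**Proof of Theorem 1.1.1:** By the Cartan–Hadamard theorem, $(\tilde S,d_\pm)$ is a planar $\Gamma$-space. Its geodesics extend indefinitely (Proposition II.5.12 of [11]). The distance to an invariant convex subset is bounded and convex, and is therefore constant. Hence $(\tilde S,d_\pm)$ is minimal. The action is proper and cocompact, so the pair fills by the Švarc–Milnor lemma, and Theorem 1.2.2 applies.

It remains to show that $K:=\pm K_\pm$ is spacelike and that $X_K=\partial K$. Since $\Gamma$ acts properly over $X_K$ and cocompactly over $N_K$, the map $N_K\to X_K$ is proper. It factors through $\partial K$, so $N_K\to\partial K$ is also proper, and has closed image.

At each point of this image, the set of unit normals is compact. There is thus no lightlike support plane at such a point, since convex combinations with a spacelike one would make this set unbounded. Having only spacelike support planes is an open condition. The image is therefore also open, and so is all of $\partial K$. Thus $K$ is spacelike, and $d_K$ is locally bilipschitz to the euclidean metric. It is complete by cocompactness, so that $X_K=\partial K$. $\square$
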